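\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\varA}{\mathrm{Var}(\mathcal{A})}
\newcommand{\C}{\mathrm{C}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the sufficiency theorem]{A short proof of the
sufficiency theorem for strong local minimisers on non-smooth domains}
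\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strong quasiconvexity and a strongly positive second variation make a $\C^1$
extremal a strong local minimiser. This theorem is due to Grabovsky \& Mengesha
for smooth domains, and to Campos Cordero \& Koumatos for domains locally
diffeomorphic to cones. We give a short proof which uses no decomposition
lemma, no equiintegrability and no Young measures. It needs no coercivity
hypothesis and yields a quantitative estimate. We also show by example that the
non-smooth statement requires a condition at singular points where the
prescribed and free boundaries meet, and we identify the exact condition for
the estimate to hold.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Deciding whether an extremal minimises an integral functional among all
uniformly close competitors is one of the oldest problems in the Calculus of
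Variations. For scalar functions, the answer goes back to Weierstrass in one
variable and to Hestenes \cite{Hes48} in several.

For vector-valued maps the relevant notion is quasiconvexity. Meyers
\cite{Mey} proved it necessary in the interior, and Ball and Marsden \cite{BM}
found its counterpart at the free boundary. Zhang \cite{Zha} showed that strong
quasiconvexity makes smooth extremals minimising on small subdomains, while an
example of Kristensen and Taheri \cite{KT} rules out a sufficiency theorem for
extremals that are only Lipschitz. For $\C^1$ extremals such a theorem was
conjectured by Ball \cite{Bal} and proved by Grabovsky and Mengesha \cite{GM}.
Campos Cordero \cite{CC} gave a second proof, built on Zhang's result. Campos
Cordero and Koumatos \cite{CK} then extended the theorem to domains locally
diffeomorphic to cones, by way of a G{\aa}rding inequality. A later treatment,
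which covers differential constraints and gives a quantitative conclusion, is
due to Koumatos and Vikelis \cite{KV}.

All of these proofs, and they are the only ones we know, follow one scheme. A
normalised sequence of variations is split into an oscillating and a
concentrating part by a version of the Decomposition Lemma \cite{FMP,Kri}. The
two parts are shown to act independently, and the first is analysed through its
Young measure.

The aim of this paper is to prove the Sufficiency Theorem
\cite[Theorem 4.2]{CK} without that splitting. Our argument has two parts.
First, we pass from small balls to a global G{\aa}rding inequality by averaging
over all translates of a single cut-off function. Second, we apply this
inequality to the variations \emph{after subtracting a fixed smooth
approximation of their normalised weak limit}. The subtracted map is small in
$\C^1$, so its effect on the energy is given, to leading order, by the second
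variation. What remains is small in $\LL^2$, so the G{\aa}rding inequality
controls it, whether it oscillates or concentrates. The only compactness result
for Sobolev maps that we need is Rellich's theorem. The coercivity hypothesis of
\cite{CK} is never used; whether such a hypothesis can be dropped for
superquadratic growth was left open in \cite{CC}.

One point in the statement needs correction. In \cite{CK}, quasiconvexity at the
boundary is assumed only on the relatively open free boundary $\Gamma_N$, and the
proof \cite[Section 5]{CK} takes for granted that a vertex of each relevant cone
can be chosen in $\Gamma_N$. This can fail on the junction between $\Gamma_N$ and
the prescribed boundary. Read literally, the theorem is then false
(Proposition \ref{prop:example}). We prove it with the missing junction
condition supplied. That condition is automatic when there is no junction, when
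the boundary is $\C^1$ along the junction and, more generally, whenever vertices
can be chosen as in \cite{CK}. It also holds if quasiconvexity at the boundary is
assumed on $\overline{\Gamma_N}$. In all cases it is necessary for our estimate.

Several ideas are borrowed. Normalising the variations goes back to
\cite{Hes48,GM}. The use of a G{\aa}rding inequality, and its local form, come
from \cite{Zha,CC,CK}. Treating small and large gradients separately in the
pointwise estimates is the device of Acerbi and Fusco \cite{AF}, also used in
\cite{CK}. Averaging over translated cut-offs is the sliding method of Conlon,
Lieb and Yau \cite{CLY}, a relative of De Giorgi's slicing argument. Subtracting
the weak limit is in the spirit of Brezis and Lieb \cite{BL}, and for quadratic
functionals it is familiar from the theory of Legendre forms \cite{Hes51}. None
of the results of these papers is assumed.

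The paper is organised as follows. Section \ref{sec:prelim} fixes the setting,
and Section \ref{sec:necessary} contains the counterexample, on which nothing
later depends. In Section \ref{sec:sufficient} we state and prove the Sufficiency
Theorem. Two elementary lemmas complete the proof: a change of variables at the
boundary in Section \ref{sec:cones}, and the pointwise estimates in Section
\ref{sec:appendix}.

\section{Preliminaries \& Definitions}\label{sec:prelim}

Throughout, $\Omega\subset\R^d$ is a bounded Lipschitz domain and $B$ is the open
unit ball. The prescribed boundary $\Gamma_D\subseteq\partial\Omega$ is non-empty
and equals the relative interior of its closure. The free boundary and the
\emph{junction} are
\[
\Gamma_N=\partial\Omega\setminus\overline{\Gamma_D},\qquad
\Sigma=\overline{\Gamma_D}\cap\overline{\Gamma_N},
\]
so that $\partial\Omega=\Gamma_D\cup\Gamma_N\cup\Sigma$. For a continuous
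$F\colon\overline\Omega\times\R^N\times\R^{N\times d}\to\R$ and boundary data
$\bar u$, we consider
\[
I(u)=\int_\Omega F(x,u,\nabla u)\dx\quad\text{on}\quad
\Acal=\{u\in\C^1(\overline\Omega,\R^N): u=\bar u\text{ on }\Gamma_D\}.
\]
A \emph{variation} is an element of
$\varA=\{\varphi\in\C^1(\overline\Omega,\R^N):\varphi=0\text{ on }\Gamma_D\}$.
A map $u_0\in\Acal$ is a \emph{strong local minimiser} if
$I(u_0+\varphi)\ge I(u_0)$ for all variations with $\|\varphi\|_\infty$ small
enough.

We fix $u_0\in\Acal$ and $p\in[2,\infty)$, and make the following assumptions of
\cite{CK}.
\begin{itemize}
\item[\textbf{[H0]}] The derivatives of $F$ in $(y,z)$ up to order two exist and
are continuous on $\overline\Omega\times\mathcal U$, where $\mathcal U$ is an open
neighbourhood of $\{(u_0(x),\nabla u_0(x)):x\in\overline\Omega\}$.
\item[\textbf{[H1]}] For a locally bounded function $C(y)$,
\[
|F|+|F_y|\le C(y)(1+|z|^p),\qquad |F_z|\le C(y)(1+|z|^{p-1}).
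\]
\item[\textbf{[UC]}] For each $\eps>0$ there is $\delta>0$ such that, whenever
$|x-x'|<\delta$ and for all $z$,
\[
|F(x,u_0(x),\nabla u_0(x)+z)-F(x',u_0(x'),\nabla u_0(x')+z)|<\eps(1+|z|^p).
\]
\end{itemize}
We do not assume the coercivity condition [H2] of \cite{CK}. For $p>2$ it asks
that $F$ be bounded below and that
$I(u_0+\varphi)-I(u_0)\ge c\|\nabla\varphi\|_p^p-C\|\nabla\varphi\|_2^2$ on
uniformly bounded sets of variations.

We write $F(x)$, $F_y(x)$, \dots\ for values at $(x,u_0(x),\nabla u_0(x))$, and set
\begin{align*}
G(x,y,z)&=F(x,u_0(x)+y,\nabla u_0(x)+z)-F(x)-F_y(x)\cdot y-F_z(x)\cdot z,\\
q(x,y,z)&=\tfrac12\bigl[F_{yy}(x)y\cdot y+2F_{yz}(x)z\cdot y+F_{zz}(x)z\cdot z\bigr],\\
V(y,z)&=|y|^2+S(z)^2,\qquad\text{where } S(z)^2=|z|^2+|z|^p.
\end{align*}
The corresponding integrals are
\[
\Jcal(\varphi)=\int_\Omega G(x,\varphi,\nabla\varphi)\dx,\quad
Q(\varphi)=\int_\Omega q(x,\varphi,\nabla\varphi)\dx,\quad
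E(\varphi)=\int_\Omega V(\varphi,\nabla\varphi)\dx .
\]
Thus $2Q$ is the second variation, a continuous quadratic form on
$\W^{1,2}(\Omega,\R^N)$.

A \emph{cone} is a closed set $\Ccal\subseteq\R^d$ with $t\Ccal=\Ccal$ for all
$t>0$. Its \emph{vertices} are the points $\xi$ with $\Ccal-\xi=\Ccal$.

\begin{definition}\label{def:domain}
The domain $\Omega$ is locally diffeomorphic to a cone if, for each
$x_0\in\partial\Omega$, there are a cone $\Ccal_{x_0}$, an open set $U\ni x_0$ and
a $\C^1$ diffeomorphism $g\colon U\to g(U)$ with
\[
g(x_0)=0,\qquad \nabla g(x_0)=\Id,\qquad
g(U\cap\overline\Omega)=g(U)\cap\Ccal_{x_0}.
\]
\end{definition}

The normalisation of $g$ is the one used in \cite{CK}. It makes $\Ccal_{x_0}$ the
tangent cone of $\overline\Omega$ at $x_0$, which does not depend on $g$.

\begin{definition}\label{def:qc}
Fix $c_0>0$. We call $F$ strongly quasiconvex at $x_0$ on the cone $\Ccal$ if
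\begin{equation}\label{eq:qc}
\int_{\Ccal}G(x_0,0,\nabla\varphi)\dx\ge c_0\int_{\Ccal}S(\nabla\varphi)^2\dx
\qquad\text{for all }\varphi\in\C^1_c(B,\R^N).
\end{equation}
\end{definition}

For $\Ccal=\R^d$ the linear term in $G$ integrates to zero, and \eqref{eq:qc} is
strong quasiconvexity in the interior. For $\Ccal=\Ccal_{x_0}$ it is the boundary
condition of \cite{CK}, tested only on maps vanishing near $\partial B$. By
scaling, mollification and bounded convergence, \eqref{eq:qc} extends to all
compactly supported Lipschitz maps on $\R^d$.

The sufficient conditions proposed in \cite{CK} are these, for some $c_0>0$:
\begin{itemize}
\item[$(I)$] $\int_\Omega[F_y(x)\cdot\varphi+F_z(x)\cdot\nabla\varphi]\dx=0$ for
all $\varphi\in\varA$;
\item[$(II)$] $2Q(\varphi)\ge c_0\|\nabla\varphi\|_2^2$ for all $\varphi\in\varA$;
\item[$(III)$] $F$ is strongly quasiconvex on $\R^d$ at every
$x_0\in\overline\Omega$;
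\item[$(IV)$] $F$ is strongly quasiconvex on $\Ccal_{x_0}$ at every
$x_0\in\Gamma_N$.
\end{itemize}
The purpose of $(III)$ and $(IV)$ is to secure the following property, which also
makes sense on $\Sigma$.

\begin{definition}\label{def:stable}
A point $x_0\in\overline\Omega$ is stable if there are $c,r>0$ such that
\[
\int_\Omega G(x_0,0,\nabla\varphi)\dx\ge c\int_\Omega S(\nabla\varphi)^2\dx
\]
for all variations $\varphi$ supported in $B(x_0,r)$ with
$\|\varphi\|_\infty\le r$.
\end{definition}

\section{Necessity of a condition at the junction}\label{sec:necessary}

Conditions $(I)$--$(IV)$ do not prevent nucleation at a conical tip lying on
$\Sigma$.

\begin{proposition}\label{prop:example}
There are a convex domain $\Omega\subset\R^3$ locally diffeomorphic to a cone, a
set $\Gamma_D$ with Lipschitz boundary in $\partial\Omega$, and a smooth $F=F(z)$
on $\R^{3\times3}$ with the following property. For $p=4$ and $u_0=\bar u=0$,
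conditions {\rm[H0]--[H2]}, {\rm[UC]} and $(I)$--$(IV)$ hold, but $u_0$ is not a
strong local minimiser.
\end{proposition}

\begin{proof}
Korn's inequality \cite[Theorem 6.3-4]{Cia} gives $\kappa\in(0,\frac12]$ such that
\begin{equation}\label{eq:korn}
\int_{B^+}|\sym\nabla\varphi|^2\dx\ge2\kappa\int_{B^+}|\nabla\varphi|^2\dx
\end{equation}
for every $\C^1$ map on a half-ball $B^+$ that vanishes on its curved boundary. By
rotation, one $\kappa$ serves for all half-balls. Put
$F_0(z)=|\sym z|^2-\kappa|z|^2$.

A thin cone is cheap to bend. Let $\Ccal=\{(x_1^2+x_2^2)^{1/2}\le\theta x_3\}$,
take $0\ne f\in\C_c^\infty(1,2)$, and set $\varphi^0=(f(x_3),0,-x_1f'(x_3))$. Then
$|\sym\nabla\varphi^0|^2=x_1^2(f'')^2$ and $|\nabla\varphi^0|^2\ge2(f')^2$. Hence,
for small $\theta$,
\[
\int_\Ccal F_0(\nabla\varphi^0)\dx\le
\pi\theta^2\int_1^2t^2\bigl(4\theta^2f''(t)^2-2\kappa f'(t)^2\bigr)\,\mathrm dt<0 .
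\]
Let $\ell$ be the line through $0$ and $(\theta,0,1)$. Logarithmic cut-offs give
smooth functions $\chi_j$ that vanish near $\ell$ and tend to $1$ in
$\W^{1,2}_{\rm loc}(\R^3)$. For large $j$ and then large $M$, the map
$\varphi=M\chi_j\varphi^0$ satisfies
$\int_\Ccal F_0(\nabla\varphi)\dx<-|\Ccal\cap\{x_3<2\}|$. So, for small $\eps>0$,
\[
F(z):=F_0(z)+\frac{|z|^2}{1+|z|^2}+\eps|z|^4
\qquad\text{satisfies}\qquad\int_\Ccal F(\nabla\varphi)\dx<0 .
\]

Let $\overline\Omega$ be the convex hull of $0$ and a closed ball inscribed in
$\Ccal$ and lying in $\{x_3>2\}$. Then $\partial\Omega$ is $\C^1$ away from $0$, and
$\overline\Omega$ agrees with $\Ccal$ in $\{x_3\le2\}$. Choose a small $\tau>0$ such
that $\varphi$ vanishes on the sector
\[
T=\{t(\theta\cos\omega,\theta\sin\omega,1):t>0,\ |\omega|<\tau\},
\]
and let $\Gamma_D=T\cap\{x_3<1\}$. Since $0\in\Sigma$, the cone at every point of
$\Gamma_N$ is a half-space.

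Conditions [H0], [H1], [UC] and $(I)$ are clear, and [H2] follows from
$F\ge\eps|z|^4-\kappa|z|^2$. Condition $(II)$ holds because
$q=F_0(z)+|z|^2\ge\frac12|z|^2$. Conditions $(III)$ and $(IV)$, with the full class
of test maps of \cite{CK}, follow from \eqref{eq:korn} and
$G=F\ge F_0+\eps|z|^4$, with $c_0=\min\{\kappa,\eps\}$. However, the maps
$\varphi_s=s\varphi(\cdot/s)$, $0<s<1$, are variations that tend to $0$ uniformly
as $s\to0$, and
\[
I(\varphi_s)=s^3\int_\Ccal F(\nabla\varphi)\dx<0=I(0).\qedhere
\]
\end{proof}

\section{Sufficient conditions}\label{sec:sufficient}

We now state the main result.

\begin{theorem}[Sufficiency Theorem]\label{thm:main}
Let $\Omega$ be locally diffeomorphic to a cone and let $u_0\in\Acal$. Assume
{\rm[H0]}, {\rm[H1]}, {\rm[UC]} and $(I)$--$(IV)$. Provided that the points of the
junction $\Sigma$, if any, are stable, there are $c,\delta>0$ such that
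\begin{equation}\label{eq:main}
I(u_0+\varphi)-I(u_0)\ge
c\int_\Omega\bigl(|\varphi|^2+|\nabla\varphi|^2+|\nabla\varphi|^p\bigr)\dx
\end{equation}
for all $\varphi\in\varA$ with $\|\varphi\|_\infty\le\delta$. In particular, $u_0$
is a strong local minimiser of $I$ in $\Acal$.
\end{theorem}

Lemma \ref{lem:cones} shows that the proviso holds in the cases listed in the
Introduction, and Remark \ref{rem:converse} shows that \eqref{eq:main} implies it.
The proof of the theorem rests on the following inequality, in which the shape of
the domain plays no part.

\begin{theorem}[G{\aa}rding inequality]\label{thm:garding}
Assume {\rm[H0]}, {\rm[H1]} and {\rm[UC]}, and let every point of
$\overline\Omega$ be stable. Then there are $c_1,C_1,r>0$ such that
\begin{equation}\label{eq:garding}
\Jcal(\varphi)\ge c_1E(\varphi)-C_1\|\varphi\|_2^2
\qquad\text{for all $\varphi\in\varA$ with $\|\varphi\|_\infty\le r$.}
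\end{equation}
\end{theorem}

We first record the pointwise estimates that we need. They are proved in Section
\ref{sec:appendix}.

\begin{lemma}\label{lem:technical}
Assume {\rm[H0]}, {\rm[H1]} and {\rm[UC]}, and let $R=G-q$.
\begin{itemize}
\item[(a)] There is $C$ such that $|G(x,y,z)|\le C\,V(y,z)$ whenever $|y|\le1$.
\item[(b)] For each $\eps>0$ there is $\delta>0$ such that
\[
|R(x,y,z)-R(x',y',z')|\le\eps\bigl(V(y,z)+V(y',z')\bigr)
\]
whenever $|x-x'|,|y|,|y'|\le\delta$ and $|z-z'|\le\delta(1+|z|)$.
\item[(c)] For each $\eps>0$ there are $\delta,C_\eps>0$ such that
\[
|G(x,y,z)-G(x',0,zA)|\le\eps S(z)^2+C_\eps|y|^2
\]
whenever $A\in\R^{d\times d}$ and $|x-x'|,|y|,|A-\Id|\le\delta$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:garding}]
\textbf{Step 1.} We start with small supports. By stability and Lemma
\ref{lem:technical}(c) with $A=\Id$, each $x_0\in\overline\Omega$ is the centre of
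a ball for which there are $c,C>0$ with
\begin{equation}\label{eq:local}
\int_\Omega H(x,\varphi,\nabla\varphi)\dx\ge0,\qquad
H(x,y,z):=G(x,y,z)-cS(z)^2+C|y|^2,
\end{equation}
for all uniformly small variations supported in that ball. Pass to a finite
subcover of $\overline\Omega$ and take a Lebesgue number. This gives $c,C>0$ and
$r\in(0,1]$ such that \eqref{eq:local} holds whenever $\|\varphi\|_\infty\le r$ and
$\varphi$ is supported in \emph{some} ball of radius $r$.

\smallskip
\noindent\textbf{Step 2.} We now slide a cut-off. Let $0<s<r$, and take
$\rho\in\C^1_c(B(0,r))$ with $0\le\rho\le1$ and $\rho=1$ on $B(0,s)$. If $\varphi$
is any variation with $\|\varphi\|_\infty\le r$, then \eqref{eq:local} applies to
$\varphi_a=\rho(\cdot-a)\varphi$ for every $a\in\R^d$. Since
$|\nabla\varphi_a|\le|\nabla\varphi|+\|\nabla\rho\|_\infty|\varphi|$ and
$|\varphi|\le1$, Lemma \ref{lem:technical}(a) gives
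\[
H(x,\varphi_a,\nabla\varphi_a)\ 
\begin{cases}
=H(x,\varphi,\nabla\varphi)&\text{if }|x-a|<s,\\
\le K\,S(\nabla\varphi)^2+K_s|\varphi|^2&\text{if }s\le|x-a|<r,\\
=0&\text{if }|x-a|\ge r,
\end{cases}
\]
where $K$ does not depend on $s$. Integrate \eqref{eq:local} for $\varphi_a$ over
$a\in\R^d$, use Fubini's theorem and divide by $|B(0,s)|$:
\[
0\le\int_\Omega H(x,\varphi,\nabla\varphi)\dx
+\Bigl(\frac{r^d}{s^d}-1\Bigr)
\int_\Omega\bigl(K\,S(\nabla\varphi)^2+K_s|\varphi|^2\bigr)\dx .
\]
Fixing $s$ so that $(r^d/s^d-1)K\le c/2$, we obtain \eqref{eq:garding} with
$c_1=c/2$.
\end{proof}

\subsection{Proof of the Sufficiency Theorem}

\begin{proof}
By $(III)$, $(IV)$ and Lemma \ref{lem:cones}(a),(b), the points of
$\overline\Omega\setminus\Sigma$ are stable, so \eqref{eq:garding} holds. By $(I)$,
$I(u_0+\varphi)-I(u_0)=\Jcal(\varphi)$ for every variation.

\smallskip
\noindent\textbf{Step 1.} Suppose that \eqref{eq:main} fails for every choice of $c$
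and $\delta$. Then there are non-zero variations $\varphi_k\to0$ uniformly with
\[
\Jcal(\varphi_k)<\alpha_k^2/k,\qquad\text{where }\alpha_k=E(\varphi_k)^{1/2}.
\]
By \eqref{eq:garding}, $(c_1-1/k)\alpha_k^2\le C_1\|\varphi_k\|_2^2$ for large $k$.
In particular, $\alpha_k\to0$. The maps $\psi_k=\varphi_k/\alpha_k$ are bounded in
$\W^{1,2}$. Along a subsequence they converge, weakly in $\W^{1,2}$ and strongly in
$\LL^2$, to some $\psi$ in the $\W^{1,2}$-closure of $\varA$. The same inequality
gives $\|\psi\|_2^2\ge c_1/C_1$, so $\psi\ne0$.

\smallskip
\noindent\textbf{Step 2.} Fix $v\in\varA$ and put $w_k=\varphi_k-\alpha_kv$. The maps
$\varphi_k$, $w_k$ and $\nabla\varphi_k-\nabla w_k=\alpha_k\nabla v$ tend to $0$
uniformly, and $E(\varphi_k)+E(w_k)=O(\alpha_k^2)$ because $p\ge2$. Integrating
Lemma \ref{lem:technical}(b) with $x'=x$, we find
\[
\Jcal(\varphi_k)-Q(\varphi_k)=\Jcal(w_k)-Q(w_k)+o(\alpha_k^2).
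\]
By \eqref{eq:garding}, $\Jcal(w_k)\ge-C_1\|w_k\|_2^2$ for large $k$. Dividing by
$\alpha_k^2$, we get
\[
\frac1k> Q(\psi_k)-Q(\psi_k-v)-C_1\|\psi_k-v\|_2^2+o(1).
\]
As $Q$ is quadratic, $Q(\psi_k)-Q(\psi_k-v)$ is a continuous \emph{affine} function
of $\psi_k$, and so passes to the weak limit. Therefore
\[
Q(\psi)\le Q(\psi-v)+C_1\|\psi-v\|_2^2\qquad\text{for all }v\in\varA .
\]
Letting $v\to\psi$ in $\W^{1,2}$ gives $Q(\psi)\le0$. But $(II)$ and Poincar\'e's
inequality extend to the closure of $\varA$, and they give $Q(\psi)>0$ since
$\psi\ne0$. This contradiction proves the theorem.
\end{proof}

\begin{remark}\label{rem:converse}
Conversely, $(I)$ and \eqref{eq:main} imply that every $x_0\in\overline\Omega$ is
stable. Let $\varphi$ be as in Definition \ref{def:stable}, with $r$ small. Lemma
\ref{lem:technical}(c) and \eqref{eq:main} give
\[
\int_\Omega G(x_0,0,\nabla\varphi)\dx\ge\frac c2E(\varphi)-C\|\varphi\|_2^2 .
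\]
If $m>2$ is such that $\W^{1,2}\subset\LL^m$, H\"older's inequality gives
$\|\varphi\|_2^2\le C'r^{d(1-2/m)}E(\varphi)$, so the last term can be absorbed.
Thus, under the remaining hypotheses of Theorem \ref{thm:main}, the estimate
\eqref{eq:main} holds if and only if the points of $\Sigma$ are stable.
\end{remark}

\begin{remark}
As in \cite{CK}, we need $\Gamma_D\ne\emptyset$ only for Poincar\'e's inequality. If
$\Gamma_D=\emptyset$, the proof is unchanged once $(II)$ is stated with the full
$\W^{1,2}$ norm. Some such change is then required, as $u_0=0$ and
$F=|z|^2-|y|^4/(1+|y|^4)$ show.
\end{remark}

\section{Stable points of domains locally diffeomorphic to a cone}\label{sec:cones}

The geometry of $\Omega$ enters only through the next lemma. Parts (a) and (b) were
used above, while (b) and (c) verify the proviso on $\Sigma$.

\begin{lemma}\label{lem:cones}
Let $\Omega$ be locally diffeomorphic to a cone, and assume {\rm[H0]}, {\rm[H1]} and
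{\rm[UC]}.
\begin{itemize}
\item[(a)] If $(III)$ holds, every point of $\Omega\cup\Gamma_D$ is stable.
\item[(b)] If $F$ is strongly quasiconvex on $\Ccal_{x_0}$ at
$x_0\in\partial\Omega$, then $x_0$ is stable.
\item[(c)] Let $(IV)$ hold, and let $x_0\in\Sigma$ be a limit of points
$x_k\in\Gamma_N$ which the chart $g$ at $x_0$ sends to vertices of $\Ccal_{x_0}$.
Then $x_0$ is stable. This applies whenever $\partial\Omega$ is $\C^1$ near $x_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose $r$ with $B(x_0,r)\cap\partial\Omega\subseteq\Gamma_D$. A variation
supported in $B(x_0,r)$ vanishes on $\partial\Omega$. Its extension by zero is
therefore Lipschitz, and \eqref{eq:qc} applies to it with $\Ccal=\R^d$.

(b) Let $g$ be the chart at $x_0$ and $A=(\nabla g)^{-1}$. For $r$ small and a
variation $\varphi$ supported in $B(x_0,r)$, test \eqref{eq:qc} with (an extension
of) $\varphi\circ g^{-1}$ and change variables:
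\[
\int_{\Omega\cap B(x_0,r)}
\bigl[G(x_0,0,\nabla\varphi\,A)-c_0S(\nabla\varphi\,A)^2\bigr]
\det\nabla g\dx\ge0 .
\]
On $B(x_0,r)$ we have $A\to\Id$ and $\det\nabla g\to1$ uniformly as $r\to0$. By Lemma
\ref{lem:technical}(a),(c), for small $r$ the integrand differs from
$G(x_0,0,\nabla\varphi)-c_0S(\nabla\varphi)^2$ by at most
$\frac{c_0}2S(\nabla\varphi)^2$. So $x_0$ is stable, with $c=c_0/2$.

(c) Put $A_k=\nabla g(x_k)$. Since $g(x_k)$ is a vertex, $A_k^{-1}(g-g(x_k))$ is a
chart at $x_k$ with cone $A_k^{-1}\Ccal_{x_0}$. Given $\varphi\in\C^1_c(B,\R^N)$, we
test $(IV)$ at $x_k$ with $\varphi(A_k\,\cdot)$ and change variables:
\[
\int_{\Ccal_{x_0}}
\bigl[G(x_k,0,\nabla\varphi\,A_k)-c_0S(\nabla\varphi\,A_k)^2\bigr]\dx\ge0 .
\]
Letting $k\to\infty$ gives \eqref{eq:qc} at $x_0$, and (b) applies. If
$\partial\Omega$ is $\C^1$ near $x_0$, then $\Ccal_{x_0}$ is a half-space, and all of
its boundary points are vertices.
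\end{proof}

\begin{remark}
The proviso also follows from $(IV)$ when $\Omega$ is a box and
$\overline{\Gamma_D}$ is a union of faces, although (c) does not apply there. Given
$x_0\in\Sigma$, let $\Ccal$ be the cone cut out by the free faces through $x_0$
alone. It is the cone at points of $\Gamma_N$ arbitrarily close to $x_0$, so
\eqref{eq:qc} holds at $x_0$ on $\Ccal$ by continuity. A variation supported near
$x_0$, extended by zero across the clamped faces, is Lipschitz on $x_0+\Ccal$. It can
therefore be used in \eqref{eq:qc}, and $x_0$ is stable.
\end{remark}

\section{Appendix: Proof of the technical lemma}\label{sec:appendix}

\begin{proof}[Proof of Lemma \ref{lem:technical}]
Let $\eps>0$. By [H0] and Taylor's theorem, there is $\sigma\in(0,1]$ such that, for
all $x\in\overline\Omega$,
\begin{equation}\label{eq:small}
|R(x,y,z)|\le\eps V(y,z)\qquad\text{if }\max\{|y|,|z|\}\le3\sigma .
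\end{equation}
On the other hand,
\begin{equation}\label{eq:large}
1+|z|^p\le\sigma^{-2}V(y,z)\qquad\text{if }\max\{|y|,|z|\}\ge\sigma .
\end{equation}
Below, $\omega(\delta)$ denotes any quantity that tends to $0$ with $\delta$,
uniformly in the other variables.

(a) Take $\eps=1$. For small $(y,z)$, use \eqref{eq:small} and $|q|\le CV$.
Otherwise use \eqref{eq:large} and the bound $|G|\le C(1+|z|^p)$, which follows from
[H1] for $|y|\le1$.

(b) Take $\delta\le\sigma$. If $|z|\le\sigma$, then $|z'|\le3\sigma$ and
\eqref{eq:small} applies to both terms. If $|z|>\sigma$, then by \eqref{eq:large} it
is enough to bound the difference by $\omega(\delta)(1+|z|^p)$. Write
$R=\tilde F-P$, where $\tilde F(x,y,z)=F(x,u_0(x)+y,\nabla u_0(x)+z)$ and $P$ is a
polynomial of degree at most two in $(y,z)$. The coefficients of $P$ are uniformly
continuous in $x$ and $p\ge2$, so the bound holds for $P$. For $\tilde F$, move along
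\[
(x,y,z)\to(x,0,z)\to(x',0,z)\to(x',0,z')\to(x',y',z').
\]
The first and last increments are at most $C\delta(1+|z|^p)$, by the bound on $F_y$.
The second is at most $\omega(\delta)(1+|z|^p)$, by [UC]. The third is at most
$C(1+|z|^{p-1})\,\delta(1+|z|)$, by the bound on $F_z$.

(c) For $\delta\le1$ we have $|zA-z|\le\delta|z|$ and $S(zA)^2\le2^pS(z)^2$. Hence (b),
with $y'=0$ and $z'=zA$, gives the estimate for $R$ in place of $G$. For $q$,
\[
|q(x,y,z)-q(x',0,zA)|\le\omega(\delta)|z|^2+C|y||z|+C|y|^2,
\]
and Young's inequality completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} E.~Acerbi and N.~Fusco, A regularity theorem for minimizers of
quasiconvex integrals, \emph{Arch. Ration. Mech. Anal.} 99 (1987), 261--281.

\bibitem{Bal} J.~M. Ball, The calculus of variations and materials science,
\emph{Quart. Appl. Math.} 56 (1998), 719--740.

\bibitem{BM} J.~M. Ball and J.~E. Marsden, Quasiconvexity at the boundary,
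positivity of the second variation and elastic stability, \emph{Arch. Ration. Mech.
Anal.} 86 (1984), 251--277.

\bibitem{BL} H.~Brezis and E.~Lieb, A relation between pointwise convergence of
functions and convergence of functionals, \emph{Proc. Amer. Math. Soc.} 88 (1983),
486--490.

\bibitem{CC} J.~Campos Cordero, Boundary regularity and sufficient conditions for
strong local minimizers, \emph{J. Funct. Anal.} 272 (2017), 4513--4587;
arXiv:1605.01614.

\bibitem{CK} J.~Campos Cordero and K.~Koumatos, Necessary and sufficient conditions
for the strong local minimality of $\C^1$ extremals on a class of non-smooth domains,
\emph{ESAIM Control Optim. Calc. Var.} 26 (2020), article 49. Statements and
numbering refer to arXiv:1603.07626.

\bibitem{Cia} P.~G. Ciarlet, \emph{Mathematical Elasticity, Vol.~I:
Three-Dimensional Elasticity}, North-Holland, 1988.

\bibitem{CLY} J.~G. Conlon, E.~H. Lieb and H.-T. Yau, The $N^{7/5}$ law for charged
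bosons, \emph{Comm. Math. Phys.} 116 (1988), 417--448.

\bibitem{FMP} I.~Fonseca, S.~M\"uller and P.~Pedregal, Analysis of concentration and
oscillation effects generated by gradients, \emph{SIAM J. Math. Anal.} 29 (1998),
736--756.

\bibitem{GM} Y.~Grabovsky and T.~Mengesha, Sufficient conditions for strong local
minima: the case of $\C^1$ extremals, \emph{Trans. Amer. Math. Soc.} 361 (2009),
1495--1541.

\bibitem{Hes48} M.~R. Hestenes, Sufficient conditions for multiple integral problems
in the calculus of variations, \emph{Amer. J. Math.} 70 (1948), 239--276.

\bibitem{Hes51} M.~R. Hestenes, Applications of the theory of quadratic forms in
Hilbert space to the calculus of variations, \emph{Pacific J. Math.} 1 (1951),
525--581.

\bibitem{KV} K.~Koumatos and A.~Vikelis, $\mathcal A$-quasiconvexity, G{\aa}rding
inequalities and applications in PDE constrained problems in dynamics and statics,
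arXiv:2005.12803.

\bibitem{Kri} J.~Kristensen, Lower semicontinuity in spaces of weakly differentiable
functions, \emph{Math. Ann.} 313 (1999), 653--710.

\bibitem{KT} J.~Kristensen and A.~Taheri, Partial regularity of strong local
minimizers in the multi-dimensional calculus of variations, \emph{Arch. Ration. Mech.
Anal.} 170 (2003), 63--89.

\bibitem{Mey} N.~G. Meyers, Quasi-convexity and lower semi-continuity of multiple
variational integrals of any order, \emph{Trans. Amer. Math. Soc.} 119 (1965),
125--149.

\bibitem{Zha} K.~Zhang, Remarks on quasiconvexity and stability of equilibria for
variational integrals, \emph{Proc. Amer. Math. Soc.} 114 (1992), 927--930.

\end{thebibliography}

\end{document}
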